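\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniqueness of local minimizers]
{A short proof of the uniqueness of local minimizers for mildly
repulsive interaction energies on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang, Kim, Lim and Seo proved that, for the potential $|x|^p/p-|x|^q/q$
on the line with $q\ge2$ and $p$ large, two equal Dirac masses at unit
distance form the only local minimizer of the interaction energy in the
$\la$-Wasserstein metric, $1\le\la<\infty$. We give a short proof that
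uses only the Euler--Lagrange condition and one-variable calculus. It
works for all $p>8q(q+1)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The \emph{interaction energy} of a Borel probability measure
$\rho\in\cP(\R)$ is
\begin{equation}\label{energy}
E(\rho)=\frac12\iint V(x-y)\,d\rho(x)\,d\rho(y).
\end{equation}
Its Wasserstein gradient flow is the aggregation equation
$\partial_t\rho=\partial_x(\rho\,V'*\rho)$ (see \cite{ags08}), a model
for swarms and granular media, and its local minimizers are the
candidates for stable equilibria. We work with the \emph{mildly
repulsive} power laws
\begin{equation}\label{pq}
V(x)=\frac{|x|^p}{p}-\frac{|x|^q}{q},\qquad p>q\ge2 .
\end{equation}

Mild repulsion allows mass to concentrate: for $q>2$, minimizers have
discrete support \cite{bclr13,cfp17}. Kang, Kim, Lim and Seo
\cite[Theorem 1]{kkls21} showed that, when $p$ is large, there is only
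one local minimizer up to translation, namely
\[
\rho^*=\tfrac12(\delta_0+\delta_1).
\]
Lim and McCann \cite{lm21} extended the statement about \emph{global}
minimizers to all dimensions. Davies, Lim and McCann \cite{dlm22,dlm23}
then proved that on the line $\rho^*$ is the unique global minimizer
whenever $p\ge3$, and Frank \cite{f22} found the global minimizer for
$q=2<p<3$. These later results do not exclude local minimizers of higher
energy when $q>2$. For the full theorem we know of no proof other than
the one in \cite{kkls21}.

That proof has five stages. A second variation bounds the diameter of
the support. A translation argument splits the support into two
clusters. A transfer of mass shows that the clusters are nearly
balanced. A pointwise inequality for $V'$ is established. Finally, the
clusters are contracted to points and the change of energy is estimated
in terms of variances. The purpose of this note is to replace these
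stages by a single estimate on the function $V*\rho$.

We first fix the terminology. For $1\le\la<\infty$, let $\cP_\la(\R)$ be
the set of probability measures with finite $\la$-th moment, with the
metric
\[
d_\la(\mu,\nu)=\inf_\pi\Big(\iint|x-y|^\la\,d\pi(x,y)\Big)^{1/\la},
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. A
\emph{$d_\la$-local minimizer} is a measure $\rho\in\cP_\la(\R)$ that
minimizes $E$ on some $d_\la$-ball centered at $\rho$. A \emph{global
minimizer} minimizes $E$ on $\cP(\R)$. Both have finite energy, since
every $d_\la$-ball contains compactly supported measures.

The following is \cite[Theorem 1]{kkls21}, with an explicit value in
place of the unspecified threshold $p^*(q)$.

\begin{thm}\label{main}
Let $q\ge2$, $1\le\la<\infty$ and $p>8q(q+1)$. Then the $d_\la$-local
minimizers of \eqref{energy} are exactly the translates of $\rho^*$, and
so are the global minimizers.
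\end{thm}

The idea is as follows. Write $V*\rho=F-G$, where the convex functions
$F$ and $G$ come from the two powers in \eqref{pq}. Every point of
$\supp\rho$ is a global minimum point of $F-G$. Differentiating $F$
produces the large factor $p$, while differentiating $G$ does not. As a
result, a third point of the support, lying between the two extreme
ones, would almost minimize $G$ and also almost maximize $G$ on the
convex hull of the support. But $G$ is far from constant there.

\begin{remark}
Lemma \ref{EL} below (see \cite{bclr13,cfp17}) and the existence of a
global minimizer (see \cite{cft15}) are standard, and we prove them only
to be self-contained. The strategy of bounding the size of the support
by counting the minima of $V*\rho$ also has precedents. It appears in
the last remark of \cite{cfp17} for even integer exponents, where
$V*\rho$ is a polynomial. It is used in \cite{dlm22} for $q=2$ and
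symmetric $\rho$, where $(V*\rho)'''$ has a sign on the half-line. Our
contribution is Lemma \ref{two}, which needs neither structure.
\end{remark}

Section \ref{proof} contains the whole proof of Theorem \ref{main}.
Section \ref{FO}, which is not needed for it, discusses the threshold.

\section{Proof of Theorem \ref{main}}\label{proof}

Throughout we write $U=V*\rho$. Note that $V\in C^2(\R)$, that
$V(0)=V'(0)=0>V(1)$, and that $V(x)\ge|x|^p/(2p)-C$ for some constant
$C$.

\begin{lem}\label{EL}
Let $\rho$ be a $d_\la$-local or a global minimizer. Then $\supp\rho$ is
compact, and
\begin{equation}\label{el}
U(x)=\min_\R U\qquad\text{for all }x\in\supp\rho .
\end{equation}
\end{lem}

\begin{proof}
Since $E(\rho)<\infty$, the function $U$ is finite at some point, so
$\rho$ has a finite $p$-th moment. Hence $U$ is continuous, and
$U(x)\to\infty$ as $|x|\to\infty$ by Fatou's lemma. Fix $x\in\R$ and put
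$\rho_\ep=(1-\ep)\rho+\ep\delta_x$. If $\rho\in\cP_\la(\R)$, then
$d_\la(\rho,\rho_\ep)^\la\le\ep\int|x-y|^\la\,d\rho(y)\to0$ as
$\ep\to0$. So in both cases, for small $\ep>0$,
\[
E(\rho)\le E(\rho_\ep)=(1-\ep)^2E(\rho)+\ep(1-\ep)U(x).
\]
Comparing the terms of order $\ep$ gives $U(x)\ge2E(\rho)$. Since
$\int U\,d\rho=2E(\rho)$, equality holds $\rho$-almost everywhere, and
by continuity on all of $\supp\rho$. This proves \eqref{el}, and
$\supp\rho$ is compact because $U\to\infty$.
\end{proof}

\begin{lem}\label{two}
Let $p>8q(q+1)$. If $\rho\in\cP(\R)$ has compact support and satisfies
\eqref{el}, then $\supp\rho$ has at most two points.
\end{lem}

\begin{proof}
Suppose not. After a translation, $\supp\rho$ lies in $[-a,a]$ and
contains points $-a<b<a$. We have $U=F-G$ with the nonnegative convex
$C^2$ functions
\[
F(x)=\frac1p\int|x-y|^p\,d\rho(y),\qquad
G(x)=\frac1q\int|x-y|^q\,d\rho(y).
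\]
Put $T=\int(a+|y|)^q\,d\rho(y)>0$. For $x,y\in[-a,a]$ we have
$|x-y|\le a+|y|$ and $a\le a+|y|\le2a$. Differentiating under the
integral sign therefore gives
\begin{equation}\label{bounds}
|G'|\le\frac Ta,\qquad G''\le\frac{(q-1)T}{a^2},\qquad
|F'|\le\frac{2a}{p-1}\,F''\qquad\text{on }[-a,a].
\end{equation}

\emph{The point $b$ almost minimizes $G$.} By \eqref{el}, $U$ takes its
minimum value at $-a$, $b$ and $a$. So it has local maximum points
$z_-\in(-a,b)$ and $z_+\in(b,a)$. At these points $F'=G'$ and
$F''\le G''$, and \eqref{bounds} yields
\[
|G'(z_\pm)|=|F'(z_\pm)|\le\frac{2a}{p-1}\,G''(z_\pm)
\le\frac{q-1}{p-1}\cdot\frac{2T}{a}\le\frac{2qT}{pa}.
\]
Since $G'$ is monotone, the same bound holds for $|G'(b)|$. By
convexity,
\begin{equation}\label{low}
G(b)-G(0)\le b\,G'(b)\le\frac{2qT}{p}.
\end{equation}

\emph{The point $b$ almost maximizes $G$.} At $x=\pm a$ the difference
$x-y$ does not change sign on $\supp\rho$, so
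$|F'(\pm a)|=\int|{\pm a}-y|^{p-1}\,d\rho(y)\ge\frac{p}{2a}F(\pm a)$.
By \eqref{el} we have $U(\pm a)=U(b)$ and $F'(\pm a)=G'(\pm a)$. As
$F(b)\ge0$, it follows that
\begin{equation}\label{high}
G(\pm a)-G(b)=F(\pm a)-F(b)\le\frac{2a}{p}\,|G'(\pm a)|\le\frac{2T}{p}.
\end{equation}

\emph{But $G$ is far from constant.} For $|y|\le a$ we have
\[
|a-y|^q+|a+y|^q\ge(a+|y|)^q,\qquad
|y|^q\le2^{-q}(a+|y|)^q\le\tfrac14(a+|y|)^q .
\]
Integrating, we get $G(a)+G(-a)\ge T/q$ and $G(0)\le T/(4q)$. Together
with \eqref{low} and \eqref{high}, this gives
\[
\frac{T}{4q}\le\frac{G(a)+G(-a)}2-G(0)\le\frac{2(q+1)T}{p}.
\]
Thus $p\le8q(q+1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho$ be a $d_\la$-local or a global minimizer. By the two lemmas,
$\rho$ satisfies \eqref{el} and is supported on at most two points. A
single Dirac mass violates \eqref{el}, because $V(1)<V(0)$. So, after a
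translation, $\rho=m\delta_0+(1-m)\delta_\ell$ with $0<m<1$ and
$\ell>0$. Now $0=U'(\ell)=m(\ell^{p-1}-\ell^{q-1})$ gives $\ell=1$. Then
$U(0)=U(1)$ reads $(1-m)V(1)=mV(1)$, so $m=\frac12$ and $\rho=\rho^*$.

For the converse it suffices to show that a global minimizer exists. It
is then a translate of $\rho^*$, so all translates of $\rho^*$ are
global minimizers, and hence $d_\la$-local minimizers. Take a minimizing
sequence $(\rho_n)$ with bounded energy. The function $V*\rho_n$ has
$\rho_n$-average $2E(\rho_n)$, so after translating $\rho_n$ we may
assume $\int V\,d\rho_n=(V*\rho_n)(0)\le2E(\rho_n)$. Then the $p$-th
moments of the $\rho_n$ are bounded, and a subsequence converges
narrowly to a probability measure. Since $V$ is continuous and bounded
below, $E$ is narrowly lower semicontinuous, and the limit is a global
minimizer.
\end{proof}

\section{Further observation}\label{FO}

We have not tried to optimize the bound $8q(q+1)$. When $q=2$, the same
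points $z_\pm$ give the exact threshold. The part of the next statement
that concerns global minimizers is due to \cite{dlm22}, and the failure
for $p<3$ was shown in \cite[Theorem 2]{kkls21}.

\begin{prop}\label{sharp}
Let $q=2$ and $1\le\la<\infty$. The conclusion of Theorem \ref{main}
holds if and only if $p\ge3$.
\end{prop}

\begin{proof}
If $p<3$ and $\rho=\rho^*$, then
$U''(0)=\frac12(V''(0)+V''(1))=\frac12(p-3)<0$, so \eqref{el} fails.

Let $p\ge3$. The size of $p$ was used only in Lemma \ref{two}, so it is
enough to reprove that lemma. Take $b$ and $z_\pm$ as in its proof. The
function $U''(x)=(p-1)\int|x-y|^{p-2}\,d\rho(y)-1$ is convex, and
$U''(z_\pm)\le0$. Hence $U$ is concave on $[z_-,z_+]$. It has a minimum
at the interior point $b$, so it is constant there. Therefore the second
difference of $U''$ at $b$ vanishes: for small $h>0$,
\[
\int\big(|b+h-y|^{p-2}+|b-h-y|^{p-2}-2|b-y|^{p-2}\big)\,d\rho(y)=0 .
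\]
This is impossible, since the integrand is continuous, nonnegative, and
positive at $y=b\in\supp\rho$.
\end{proof}

In view of \cite{dlm23}, one may ask the following, which we leave open.

\smallskip
\noindent{\bf Q.} Does the conclusion of Theorem \ref{main} hold for all
$p>q\ge2$ with $p\ge3$?

\end{document}
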